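\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\def\rk{\mathrm{rk}_2}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}

\title{A short proof of the dichotomy for the Ge--\v{S}tefankovi\v{c} polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ge and \v{S}tefankovi\v{c} defined a graph polynomial that counts the
independent sets of a bipartite graph. Assuming the generalized Riemann
hypothesis, they determined the rational points at which it is \#P-hard to
evaluate.

We give a short, unconditional proof of their dichotomy. A single reduction
from counting perfect matchings, consisting of one identity and one
interpolation, covers all the hard points.
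\end{abstract}

\section{Introduction}

Many graph polynomials are sums over the spanning subgraphs of a graph. In the
random cluster model~\cite{FK} the weight of a subgraph depends on its number
of edges and its number of components. Ge and \v{S}tefankovi\v{c}~\cite{GS}
studied a sum in which a matrix rank takes the place of the number of
components.

\begin{definition}
For a bipartite graph $G=(U\cup W,E)$ and $S\subseteq E$, write $\rk(S)$ for
the rank over $\F_2$ of the $U\times W$ zero-one matrix whose ones are the
edges in $S$. Put
$$
R'_2(G;\lambda,\mu)=\sum_{S\subseteq E}\lambda^{\rk(S)}\mu^{|S|}.
$$
\end{definition}

Interest in this polynomial comes from the following evaluation, which we
recover in Section~\ref{sec:spins}.

\begin{theorem}[\cite{GS}]\label{thm:bis}
A bipartite graph $G=(U\cup W,E)$ has exactly
$2^{|U|+|W|-|E|}R'_2(G;1/2,1)$ independent sets.
\end{theorem}

Our subject is the dichotomy theorem of Ge and \v{S}tefankovi\v{c} (Theorem~2
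in the arXiv version of~\cite{GS}). Both there and in the journal version,
hardness for $\lambda\neq 1/2$ is conditional on the generalized Riemann
hypothesis (GRH). In Section~\ref{sec:exact} we prove the theorem without this
assumption. As in~\cite{GS}, hardness is with respect to polynomial-time Turing
reductions.

\begin{theorem}\label{thm:main}
Fix rational numbers $\lambda,\mu$. The function $G\mapsto R'_2(G;\lambda,\mu)$ is
\begin{itemize}
\item computable in polynomial time if $\lambda\in\{0,1\}$, or $\mu=0$, or
$(\lambda,\mu)=(1/2,-1)$;
\item \#P-hard in all other cases.
\end{itemize}
\end{theorem}

The only earlier proof we know is that of~\cite{GS}. It uses two reductions:
one from the Tutte polynomial for $\lambda\neq 1/2$, relying on the dichotomy
of Jaeger, Vertigan, and Welsh~\cite{JVW}, and one from counting independent
sets for $\lambda=1/2$. Its three gadgets cancel unwanted terms only modulo
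special primes. Theorems on the density of such primes (this is where GRH
enters) and Chinese remaindering then complete the argument. The proof below
has one construction, and the cancellation takes place over $\Q$. The only
result it quotes is the hardness of counting perfect matchings.

Several of the ingredients are known. Lemma~\ref{lem:spins} is, for $r=1$, the
double counting of~\cite{GS}, so our proof of Theorem~\ref{thm:bis} is
essentially theirs. Subdivided edges and attached leaves also appear
in~\cite{GS}. Spins from a vector space are standard in the Fortuin--Kasteleyn
representation for matroids (see, e.\,g., \cite[Theorem~3.1]{Sokal}), and
interpolation by thickening edges is the method of~\cite{JVW}. We isolate
perfect matchings by adding an apex whose edge weights cancel every subgraph
with an isolated vertex. This device was used for the Tutte polynomial by
Goldberg and Jerrum~\cite{GJ} and by Brand, Dell, and Roth~\cite[Lemma~7]{BDR},
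whose reduction for counting forests is the closest to ours.
Hoffmann~\cite{Hoffmann} applied an apex and thickening to the related bivariate
chromatic and edge elimination polynomials. Our contribution is
Lemma~\ref{lem:identity}, which makes the apex device work for $R'_2$ at all
hard points at once.

\section{Spins and independent sets}\label{sec:spins}

We begin by removing the rank from the definition of $R'_2$ when $1/\lambda$ is
a power of two. We write $[\,\cdot\,]$ for the indicator of a statement and
$N(w)$ for the set of neighbors of $w$, and we take $0^0=1$.

\begin{lemma}\label{lem:spins}
Let $G=(U\cup W,E)$ be a bipartite graph and let $q=2^r$ for a positive integer
$r$. Then
\begin{equation}\label{eq:spins}
q^{|U|}R'_2(G;1/q,\mu)=\sum_{x:U\to\F_2^r}\ \prod_{w\in W}\phi_w(x),
\quad\mbox{where}\quad
\phi_w(x)=\sum_{T\subseteq N(w)}\mu^{|T|}\Big[\sum_{u\in T}x_u=0\Big].
\end{equation}
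\end{lemma}

\begin{proof}
Expand the product. A choice of $T_w\subseteq N(w)$ for every $w\in W$ is the
same as a set $S\subseteq E$. It contributes $\mu^{|S|}$ times the number of
$x$ with $\sum_{u\in T_w}x_u=0$ for all $w$. These equations say that each of
the $r$ coordinates of $x$ is a left null vector of the matrix of $S$, so they
have $q^{|U|-\rk(S)}$ solutions.
\end{proof}

We call $x_u$ the {\em spin} of $u$. Suppose that $r=1$, that $w$ has degree
$d$, and that $j$ of its neighbors have spin $1$. Since
$[a=0]=(1+(-1)^a)/2$ for $a\in\F_2$, we get
\begin{equation}\label{eq:r1}
\phi_w(x)=\tfrac12\left((1+\mu)^d+(1+\mu)^{d-j}(1-\mu)^j\right).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bis}]
For $\mu=1$ the value of~\eqref{eq:r1} is $2^d$ if $j=0$ and $2^{d-1}$
otherwise. Hence $\prod_w\phi_w(x)=2^{|E|-|W|}2^{i(x)}$, where $i(x)$ counts
the vertices of $W$ with no neighbor of spin $1$. Exactly $2^{i(x)}$
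independent sets meet $U$ in $\{u\,|\,x_u=1\}$. Now sum over $x$ and
use~\eqref{eq:spins}.
\end{proof}

\section{The complexity of evaluating $R'_2$ (proof of Theorem~\ref{thm:main})}\label{sec:exact}

We start with the easy points. The polynomial equals $1$ if $\lambda=0$ or
$\mu=0$, and it equals $(1+\mu)^{|E|}$ if $\lambda=1$. For $\mu=-1$ the value
of~\eqref{eq:r1} is $1$ if $d=0$ and $2^{d-1}[j=d]$ otherwise. So for $r=1$ and
$\mu=-1$ the only $x$ that contribute to~\eqref{eq:spins} are those giving spin
$1$ to every non-isolated vertex of $U$. If $G$ has $t$ isolated vertices, this
yields
$$
R'_2(G;1/2,-1)=2^{|E|-|U|-|W|+t}.
$$

For the remaining points we reduce from the following problem.

\vskip 0.2cm
\noindent\textsc{\#Perfect Matchings} (\#{\sc PM})

Instance: a simple graph $H$ with a positive even number of vertices.

Output: the number of perfect matchings of $H$.
\vskip 0.2cm

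\begin{theorem}[\cite{Valiant}]\label{thm:valiant}
\#{\sc PM} is \#P-hard.
\end{theorem}

\begin{lemma}\label{lem:reduction}
Fix rational $\lambda\notin\{0,1\}$ and $\mu\neq0$ with
$(\lambda,\mu)\neq(1/2,-1)$. Then \#{\sc PM} can be solved in polynomial time
with an oracle for $G\mapsto R'_2(G;\lambda,\mu)$.
\end{lemma}

Theorem~\ref{thm:valiant} and Lemma~\ref{lem:reduction} give the second part of
Theorem~\ref{thm:main}. It remains to prove the lemma.

\subsection{Reducing \#{\sc PM} to the $R'_2$ polynomial (proof of Lemma~\ref{lem:reduction})}

Let $H=(V_H,E_H)$ be an instance of \#{\sc PM} with $n$ vertices and $m$ edges.
Given integers $0\leq k\leq m$, $0\leq\ell\leq n$, and $D\geq n^3$, we build a
bipartite graph $G_{k,\ell}$. One side is $U=V_H\cup\{s\}$, where $s$ is a new
vertex (the apex). The other side $W$ consists of
\begin{itemize}
\item $k$ vertices with neighborhood $\{u,v\}$, for each $\{u,v\}\in E_H$;
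\item $\ell$ vertices with neighborhood $\{v,s\}$, for each $v\in V_H$;
\item as many leaves at each $v\in V_H$ as are needed to make its degree
exactly $D$.
\end{itemize}
(The last step is possible because $k\deg_H(v)+\ell\leq mn+n\leq n^3$.) Let
$G^+_{k,\ell}$ be $G_{k,\ell}$ with one extra leaf attached to $s$.

For numbers $q$ and $h$ define the polynomial
\begin{equation}\label{eq:P}
P(y,z)=\sum_{A\subseteq E_H}y^{|A|}\prod_{C}\Big(q-2+z^{|C|}+h\,\big[|C|=1\big]\Big),
\end{equation}
where $C$ runs over the vertex sets of the connected components of $(V_H,A)$.
Our two graphs evaluate $P$ at a point determined by $k$ and $\ell$.

\begin{lemma}\label{lem:identity}
Let $q\neq0$ and $\mu$ be real. Put $h=(1+\mu)^D$, $y=(1+\mu^2)^k-1$, and
$z=(1+\mu^2)^\ell$. Then
\begin{equation}\label{eq:identity}
q^{n+1}\Big((1+\mu)R'_2(G_{k,\ell};1/q,\mu)-R'_2(G^+_{k,\ell};1/q,\mu)\Big)
=\mu(q-1)P(y,z).
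\end{equation}
\end{lemma}

\begin{proof}
All ranks are at most $|U|=n+1$, so both sides are polynomials in $q$. We may
therefore assume that $q=2^r$ with $r\geq1$, and apply Lemma~\ref{lem:spins}.
A leaf $w$ at $u$ has $\phi_w(x)=1+\mu[x_u=0]$. A vertex $w$ with neighborhood
$\{u,v\}$ has
\begin{equation}\label{eq:factor}
\begin{split}
\phi_w(x)&=1+\mu[x_u=0]+\mu[x_v=0]+\mu^2[x_u=x_v]\\
&=\big(1+\mu[x_u=0]\big)\big(1+\mu[x_v=0]\big)\big(1+\mu^2[x_u=x_v\neq0]\big).
\end{split}
\end{equation}
The extra leaf of $G^+_{k,\ell}$ contributes the factor $1+\mu[x_s=0]$, and
subtracting this from $1+\mu$ leaves $\mu[x_s\neq0]$. Thus the left side
of~\eqref{eq:identity} is
\begin{equation}\label{eq:pinned}
\mu\sum_{c\neq0}\ \sum_{x:\,x_s=c}\ \prod_{w\in W}\phi_w(x),
\end{equation}
with the product taken in $G_{k,\ell}$.

Fix $x_s=c\neq0$. Each $v\in V_H$ receives the factor $1+\mu[x_v=0]$ once from
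each of its $D$ neighbors. Collecting these factors and the last factors
of~\eqref{eq:factor}, we obtain
$$
\prod_{w\in W}\phi_w(x)=\prod_{v\in V_H}h^{[x_v=0]}z^{[x_v=c]}
\prod_{\{u,v\}\in E_H}\big(1+y[x_u=x_v\neq0]\big).
$$
Expand the last product as a sum over $A\subseteq E_H$. The term of $A$ carries
the factor $y^{|A|}$. It requires $x$ to be constant on each component $C$ of
$(V_H,A)$, and nonzero on $C$ unless $|C|=1$. Now sum over the common spin of
$C$. The spin $c$ gives $z^{|C|}$, the other $q-2$ nonzero spins give $1$ each,
and the spin $0$ gives $h\,[|C|=1]$. Hence the inner sum in~\eqref{eq:pinned}
is $P(y,z)$ for each of the $q-1$ values of $c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Let $q=1/\lambda$, so that $q\notin\{0,1\}$. Choose
$D\in\{n^3,n^3+1,n^3+2\}$ such that $h=(1+\mu)^D$ satisfies
$$
\gamma:=q-2+(q-2+h)^2\neq0.
$$
Such a $D$ exists:
\begin{itemize}
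\item if $\mu\notin\{-1,-2\}$, then the three values of $h$ are distinct, and
$\gamma$ is a monic quadratic in $h$;
\item if $\mu=-2$, then an odd $D$ gives $h=-1$ and $\gamma=q^2-5q+7>0$;
\item if $\mu=-1$, then $h=0$ and $\gamma=(q-1)(q-2)$, which is nonzero because
$(\lambda,\mu)\neq(1/2,-1)$.
\end{itemize}

The numbers $q$ and $h$ are now fixed, and so is the polynomial $P$. It has
degree at most $m$ in $y$ and at most $n$ in $z$. Since $\mu(q-1)\neq0$,
Lemma~\ref{lem:identity} lets us compute each of the values
$$
P\big((1+\mu^2)^k-1,\,(1+\mu^2)^\ell\big),\qquad 0\leq k\leq m,\quad 0\leq\ell\leq n,
$$
with two oracle calls. Since $1+\mu^2>1$, the arguments form an
$(m+1)\times(n+1)$ grid of distinct points, and Lagrange interpolation gives
all coefficients of $P$. The queried graphs have $O(n^4)$ vertices and all
numbers have polynomially many bits, so this takes polynomial time.

Finally, substitute $z=2-q-h$ in~\eqref{eq:P}. A component with one vertex now
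has weight $0$, and a component with two vertices has weight $\gamma$. The sets
of $n/2$ edges that leave no vertex isolated are exactly the perfect matchings.
Therefore the coefficient of $y^{n/2}$ in $P(y,2-q-h)$ is $\gamma^{n/2}$ times
the number of perfect matchings of $H$. Dividing by $\gamma^{n/2}$ completes
the reduction.
\end{proof}

\section{Conclusions}

We end with two consequences and a question.

\begin{remark}
For general graphs Ge and \v{S}tefankovi\v{c} define a polynomial $R_2$ in the
same way, using the rank of the full adjacency matrix. On bipartite graphs this
doubles the rank, so $R_2(G;\lambda,\mu)=R'_2(G;\lambda^2,\mu)$. Hence their
result that $R_2$ is \#P-hard at all rational points with
$\lambda\notin\{-1,0,1\}$ and $\mu\neq0$ also holds without GRH.
\end{remark}

\begin{remark}
They also ask for a classification at algebraic points. Theorem~\ref{thm:main}
holds for real algebraic $\lambda$ and $\mu$ with the same proof, the
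arithmetic being carried out in the fixed number field $\Q(\lambda,\mu)$.
\end{remark}

For complex $\mu$ the interpolation breaks down when the powers of $1+\mu^2$
repeat.

\begin{question}
What is the complexity of evaluating $R'_2$ at algebraic points where $\mu\neq0$
and $1+\mu^2$ is zero or a root of unity?
\end{question}

\end{document}
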